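\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\tu}{\widetilde{\mathbf u}}
\newcommand{\tw}{\widetilde w}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Sharp asymptotics of a viscous contact wave with two rarefaction waves for 1-D Navier--Stokes equations under large periodic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
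\maketitle

\begin{abstract}
We prove that the composite of a viscous contact wave and two rarefaction waves of the 1-D full compressible Navier--Stokes equations is stable under space-periodic perturbations of arbitrary amplitude. The three waves may have arbitrary strengths if the initial profile is wide enough; for weak waves there is no condition on the width. We also find the leading term of the error. It is an explicit entropy wave of height $t^{-1/2}\ln t$, which does not depend on the perturbation, and the remainder is $O(\sqrt{\ln t/t})$ uniformly in space. Hence $t^{-1/2}\ln t$ is the exact convergence rate whenever a rarefaction wave is present.
\end{abstract}

\section{Introduction}

In Lagrangian coordinates, the 1-D motion of a viscous and heat-conducting ideal gas obeys
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=\mu(u_x/v)_x,\\
E_t+(pu)_x=\kappa(\theta_x/v)_x+\mu(uu_x/v)_x .
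\end{cases}
\end{equation}
Here $v>0$, $u$ and $\theta>0$ denote specific volume, velocity and temperature, $p=R\theta/v$ and $E=\frac{R\theta}{\gamma-1}+\frac{u^2}2$. The constants satisfy $\mu,\kappa,R>0$ and $\gamma>1$. For $\mu=\kappa=0$ one gets the Euler system, with characteristic speeds $0$ and $\pm\sqrt{\gamma p/v}$. Its Riemann solutions without shocks or vacuum consist of a contact discontinuity between two rarefaction waves.

The stability of rarefaction waves goes back to Matsumura--Nishihara \cite{MN}; see \cite{NYZ} for strong waves. For the viscous contact wave we refer to \cite{HMX,HXY}. Huang--Li--Matsumura \cite{HLM} proved that the composite wave is stable when it is weak and the perturbation is small. Large $H^1$ perturbations of weak waves were treated in \cite{HW,PSW,WZ}. These results on the composite wave give no rate. For a single weak contact wave the optimal rate is $t^{-1/2}$, see \cite{LWX2,LL}. Rates for rarefaction waves of systems were obtained in \cite{SZ,DHLX}, and Chen \cite{Chen} recently obtained rates for a rarefaction--contact--shock pattern.

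Periodic perturbations do not decay at infinity, so an energy estimate needs an ansatz which oscillates with the solution. This approach was developed in \cite{XYY,HXY2,YY}; see also \cite{Yan}. The closest work to ours is that of Liu--Wang--Xu \cite{LWX}. They proved convergence to the composite wave, without a rate, when both the wave strength and the $H^3$ norm of the periodic perturbation are small.

In this paper we remove the smallness of the periodic perturbation, allow arbitrary strengths for wide initial profiles, and determine the rate together with its constant. The rate is slower than for the contact wave alone, for the following reason. A rarefaction fan leaves an excess of entropy of order $1/|x|$ in the particle $x$. By time $t$, heat conduction has mixed the excess deposited in $|x|\lesssim\sqrt t$, which is of order $\ln t$.

The proof has three ingredients. First, our ansatz is the periodic solution whose mean is the local value of the wave. Second, we diagonalize convection and diffusion simultaneously. Related variables and normal forms are used for a weak contact wave by Li--Liu \cite{LL}. Third, a weighted estimate shows that each characteristic component is small away from its own wave. The weight combines a primitive of the heat kernel, in the spirit of \cite{HLM}, with a solution-dependent version of Alinhac's ghost weight \cite{Al}. After that the equations are essentially scalar, and we can use $L^1$ estimates, Nash's inequality and Oleinik's one-sided estimate.

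Section 2 introduces the profiles and states Theorem \ref{main}. Section 3 collects preliminary lemmas, and Section 4 contains the proof.

\section{Wave profiles and main result}

Replacing $(x,t,\theta,\kappa)$ by $(x/\mu,t/\mu,R\theta,\kappa/(\mu R))$, we assume $\mu=R=1$. Put
\[
c_v=\frac1{\gamma-1},\qquad \beta=\frac{\gamma-1}\gamma,\qquad k=\beta\kappa,\qquad \nu=\frac{1+(\gamma-1)k}2 .
\]
We write \eqref{NS} as $\cN[\bu]:=\bu_t+\mathbf F(\bu)_x-(\mathbf B(\bu)\bu_x)_x=0$, where $\bu=(v,u,E)$ takes values in $\mathcal O=\{v>0,\ \theta>0\}$. The quantity $h=\theta p^{-\beta}$ is a function of the entropy. We have $v=hp^{-1/\gamma}$, and the sound speed is $\lambda(p,h)=(\gamma p^{1+1/\gamma}/h)^{1/2}$.

\subsection{Wave profiles}

Let $\bu_-$, $\bu_-^o$, $\bu_+^o$, $\bu_+\in\mathcal O$ be joined successively by a 1-rarefaction wave, a contact discontinuity and a 3-rarefaction wave. Any of these may be trivial. The middle states have a common velocity $u^o$ and a common pressure $p^o\le p_\pm$, and $h^o_\pm=h_\pm$. Let $\mathcal K\subset\mathcal O$ be the union of the three wave curves between these states, and let $\delta$ be its length.

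\medskip\noindent{\bf Contact discontinuity.}
Let $V^c(\xi)$, $\xi=x/\sqrt t$, be the monotone self-similar solution of
\[
V^c_t=k(\ln V^c)_{xx},\qquad V^c(\pm\infty)=v^o_\pm .
\]
It exists and is unique for all $v_\pm^o>0$, see \cite{vDP}. Set $H=(p^o)^{1/\gamma}V^c$ and $L=\ln H$. The linearized equation $\Gamma_t=k(\Gamma/V^c)_{xx}$ has the solution
\begin{equation}\label{Gamma}
\Gamma(x,t)=\frac{c_\Gamma}{\sqrt t}\,V^c(\xi)\exp\Big(-\frac1{2k}\int_0^\xi \xi'V^c(\xi')\,d\xi'\Big),\qquad \int_\R\Gamma\,dx=1 .
\end{equation}
If $v_+^o\ne v_-^o$, then $\Gamma=V^c_x/(v^o_+-v^o_-)$. Otherwise $\Gamma$ is a heat kernel.

\medskip\noindent{\bf Rarefaction waves.}
The inviscid pressures $p^r_\pm(x/t)$ are given by $\lambda(p^r_\pm,h_\pm)=\pm x/t$ in the fans $\lambda(p^o,h_\pm)\le\pm x/t\le\lambda(p_\pm,h_\pm)$, and are extended continuously by constants. Fix an even mollifier $j\ge0$ supported in $[-1,1]$, and let $J_l$ be convolution with $j_l=l^{-1}j(\cdot/l)$. Define
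\[
P_\pm(\cdot,t)=J_{\sqrt t}\big[p^r_\pm(\cdot/t)\big],\qquad U_\pm=\pm\int_{p^o}^{P_\pm}\frac{dp}{\lambda(p,h_\pm)} .
\]

\noindent{\bf Superposition of rarefaction waves and viscous contact wave.}
For $t\ge1$ put $P=P_-+P_+-p^o$, $U^r=u^o+U_-+U_+$ and
\begin{equation}\label{wave}
(V,U,\Theta)=\big(HP^{-1/\gamma},\ U^r+kL_x,\ HP^\beta\big).
\end{equation}
Let $\tu$ be the corresponding conserved vector. This profile differs by $O(t^{-1/2})$ in $L^\infty$ from the usual sum of the viscous contact wave and the two inviscid fans.

\subsection{Main result}

Let $\mathbf q\in H^3_{loc}(\R;\R^3)$ be periodic with mean zero. We start at a time $t_0\ge1$, which measures the width of the initial profile:
\begin{equation}\label{data}
\bu(x,t_0)=\tu(x,t_0)+\mathbf q(x)+\mathbf w_0(x).
\end{equation}
For a constant state $m$, let $Y(x,s;m)$ be the periodic solution of \eqref{NS} with $Y(x,0;m)=m+\mathbf q(x)$, see Lemma \ref{per}. The ansatz is
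\begin{equation}\label{ansatz}
\bar\bu(x,t)=Y\big(x,t-t_0;\tu(x,t)\big).
\end{equation}
We write $\|\cdot\|$ and $\|\cdot\|_l$ for the norms of $L^2(\R)$ and $H^l(\R)$, and we define
\begin{equation}\label{mass}
\fm=\frac{4\nu}{\sqrt\gamma\,(\gamma+1)}\sum_\pm\theta_\pm^o\Big(\frac1{\sqrt{\theta_\pm^o}}-\frac1{\sqrt{\theta_\pm}}\Big).
\end{equation}
Note that $\fm>0$ unless both rarefaction waves are trivial.

\begin{Thm}\label{main}
Let $\mathbf q$ be as above, of any size, and consider either of the following cases.
\begin{itemize}
\item[(a)] The wave pattern is fixed and has arbitrary strength, $m+\mathbf q(x)\in\mathcal O$ for all $m\in\mathcal K$ and $x\in\R$, and $t_0\ge\tau$.
\item[(b)] The state $\bu_+$ is fixed, $\bu_++\mathbf q(x)\in\mathcal O$ for all $x$, $\delta\le\delta_0$, and $t_0\ge1$ is arbitrary.
\end{itemize}
There are positive constants $\tau,\delta_0,\delta_1$, depending only on $\gamma,\kappa,\mathbf q$ and the fixed states, with the following property. If $\|\mathbf w_0\|_2+\|x\mathbf w_0\|\le\delta_1/t_0$, then \eqref{NS}, \eqref{data} has a unique global solution with
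\[
\bu-\bar\bu\in C([t_0,\infty);H^2),\qquad (u-\bar u,\theta-\bar\theta)\in L^2_{loc}([t_0,\infty);H^3),
\]
and $v,\theta$ stay between positive constants. Moreover, with $C$ independent of $t\geq t_0$,
\begin{equation}\label{expansion}
\sup_{x\in\R}\Big|(v,u,\theta)-(V,U,\Theta)-\fm\ln t\;\Gamma\,\Big(\frac1{p^o},0,1\Big)\Big|\le C\sqrt{\frac{\ln(1+t)}t}.
\end{equation}
In particular,
\[
\lim_{t\to\infty}\frac{\sqrt t}{\ln t}\,\|(\theta-\Theta)(t)\|_{L^\infty}=\fm\max_x\Gamma(x,1).
\]
\end{Thm}

\begin{Rem}
The conditions on $\mathbf q$ only express the positivity of volume and temperature. The data of \cite[Theorem 2.2]{LWX} fall under (b), with $t_0=1$, $\mathbf w_0=O(\delta)$ and $\mathbf q$ small. The limit there is written with the inviscid contact discontinuity, but it must be read with the viscous one, since the solution is continuous.
\end{Rem}

\begin{Rem}
If $\theta^o_+\neq\theta^o_-$, then \eqref{expansion} says that the contact wave is translated to the position $x=-\fm\ln t/(\theta_+^o-\theta_-^o)$. When $\fm>0$, no bounded shift improves the rate $t^{-1/2}\ln t$.
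\end{Rem}

\begin{Rem}
One would like to have \eqref{expansion} for strong waves with a narrow initial profile, and for large $\mathbf w_0$. We do not prove this. Nor do we claim that the remainder in \eqref{expansion} is optimal.
\end{Rem}

\section{Preliminaries}

In case (b) we replace $\mathcal K$ by a small closed ball around $\bu_+$, and all constants are uniform for small $\delta$. In both cases $\tu$ takes values as close to $\mathcal K$ as we wish. Let $\rho=t^{-1/2}e^{-c_0x^2/t}$ with $c_0>0$ small. Let $\Sigma$ be the set of points within distance $2\sqrt t$ of an edge of a fan.

\begin{Lem}\label{prof}
(i) $|\partial_t^i\partial_x^nL|\le Ct^{-i-(n-1)/2}\rho$ for $i+n\ge1$, and $|xL_x|+|H-h_\pm|\le C\sqrt t\rho$ for $\pm x\ge0$.

(ii) $\pm P_{\pm x}\ge0$ and $|P_{\pm t}|+|P_{\pm x}|\le C/t$. These derivatives vanish at distance more than $\sqrt t$ from the fan. If $f=P_{\pm t}\pm\lambda(P_\pm,h_\pm)P_{\pm x}$ or $f=P_{\pm xx}$, then
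\[
|\partial_x^nf|\le Ct^{-n/2}\big(t^{-2}+t^{-3/2}\mathbf 1_\Sigma\big).
\]

(iii) $\|\cN[\tu]\|_2\le Ct^{-5/4}$.
\end{Lem}

\begin{proof}
Part (i) follows from $L''=-\xi V^cL'/(2k)$. For (ii), write $P_\pm=\int j(\sigma)p^r_\pm(\xi')\,d\sigma$ with $\xi'=(x-\sqrt t\sigma)/t$. Then
\[
P_{\pm t}\pm\lambda P_{\pm x}=\frac1t\int j(\sigma)(p^r_\pm)'(\xi')\Big(\pm\lambda(P_\pm,h_\pm)-\xi'-\frac\sigma{2\sqrt t}\Big)d\sigma .
\]
The bracket is $O(t^{-1/2})$ on the support of the integrand, and each $x$-derivative put on $j$ gives a factor $t^{-1/2}$. Outside $\Sigma$ the function $p^r_\pm$ is smooth, and the term of order $t^{-3/2}$ vanishes because $j$ is even. The other bounds in (ii) are immediate. Part (iii) follows by substitution, since products of contact and rarefaction terms are exponentially small.
\end{proof}

For periodic functions of $x$, depending on $s\ge0$, define
\begin{align*}
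\mathbb Y&=\{S:\ e^{\alpha s}S\in L^2_s(H^3\times H^2\times H^2)\},\\
\mathbb X&=\{X:\ X_s\in\mathbb Y,\ e^{\alpha s}X\in L^2_s(H^3\times H^4\times H^4)\}.
\end{align*}
Elements of $\mathbb X$ are $O(e^{-\alpha s})$ in $H^3$.

\begin{Lem}\label{per}
For some $\alpha>0$, the map $m\mapsto Y-m\in\mathbb X$ is defined and smooth near $\mathcal K$. If $m\mapsto S\in\mathbb Y$ is smooth, then the solution of $\cN'[Y]X=S$, $X|_{s=0}=0$, is the sum of a constant $X_\infty(m)$ and an element of $\mathbb X$, both smooth in $m$.
\end{Lem}

\begin{proof}
We first adapt the classical large-data argument of Kazhikhov and Shelukhin \cite{KS}. Integrals are over one period, and we may assume $\int u=0$. The conservation laws and the entropy identity show that $\int v$ and $\int\theta$ stay between positive constants, that $\int u^2\le C$, and that
\[
\mathcal D=\int\Big(\frac{u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)\in L^1_s .
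\]
Let $\Psi_x=u$ with $\int v\Psi=0$. Then $|\Psi|\le C$ and $\Psi_s=u_x/v-p+A(s)$, where $A=\int(u^2+\theta)/\int v\in[c,C]$. Hence
\[
(ve^{-\Psi})_s+Ave^{-\Psi}=\theta e^{-\Psi}.
\]
Estimating the oscillation of $\sqrt\theta$ gives $c-C\mathcal D\max v\le\theta\le C+C\mathcal D\max v$. So $v\le C$ by Gronwall's inequality. Then $\min\theta\ge c/2$ outside a set of times of bounded measure, and therefore $v\ge c$. Also $\|u\|_{L^\infty}^2\le C\mathcal D$.

Testing the equations with $E$ and $u^3$ gives, for large $K$,
\[
\frac d{ds}\int(E^2+Ku^4)+c\int\theta_x^2\le C\|u\|^2_{L^\infty}\int\theta^2 .
\]
Thus $\int\theta^2\le C$ and $\|\theta_x\|^2\in L^1_s$. The function $f=(\ln v)_x-u$ solves $f_s+pf=\theta_x/v-pu$, so
\[
\frac d{ds}\int f^2+\int pf^2\le C\int\Big(\frac{\theta_x^2}\theta+\theta u^2\Big)\in L^1_s .
\]
Since $1+\theta^2\le C\theta+C\|\theta_x\|^2$, we get $\|v_x\|\le C$ and $\|(v_x,p_x)\|^2\in L^1_s$. Next,
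\begin{align*}
\tfrac d{ds}\|u_x\|^2+c\|u_{xx}\|^2&\le C\|(p_x,u)\|^2,\\
\tfrac d{ds}\|\theta_x\|^2+c\|\theta_{xx}\|^2&\le C\|\theta_x\|^2+C\|u_x\|_{L^\infty}^2\|(\theta,u_x)\|^2,
\end{align*}
and the right sides are successively integrable. The maximum principle gives $1/\theta\le C(1+s)$. So $Y$ is global and tends to $m$ in $H^1$. Once $Y-m$ is small, the usual small-data energy estimates of orders $1,2,3$ and Poincar\'e's inequality give $Y-m\in\mathbb X$ (cf.\ \cite{YY} and Lemma \ref{energy} below).

The same estimates show that, on functions of mean zero, $X\mapsto(\cN'[m]X,X|_{s=0})$ is an isomorphism $\mathbb X\to\mathbb Y\times H^3$ for small $\alpha$. This remains true for $\cN'[Y]$, which is a small perturbation of $\cN'[m]$ for large $s$ and is well posed on bounded intervals. The implicit function theorem gives smoothness in $m$. For general $S$, first subtract the mean of $X$, which is the time integral of the mean of $S$.
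\end{proof}

Put $d(t)=t^{-1}+e^{-\alpha(t-t_0)}$. By the two lemmas,
\begin{equation}\label{bg}
|\bar u_x|+|\bar p_x|+|\bar\bu_x|^2+|\bar\bu_{xx}|+|\bar\bu_t|+\|\bar\bu_{xxx}\|_{L^2(x,x+1)}\le Cd(t).
\end{equation}
Every term of $\cN[\bar\bu]-\cN[\tu]$ contains a derivative of $\tu$ and a factor decaying like $Y-m$. Hence
\begin{equation}\label{res}
\cR(t):=\|\cN[\bar\bu]\|_{H^2\times H^1\times H^1}\le Ct^{-5/4}+Ct^{-1/4}e^{-\alpha(t-t_0)} .
\end{equation}

We also need two scalar lemmas.

\begin{Lem}\label{L1}
Let $f$ be supported in $|x|\le Ct$ and solve
$f_t+(Af+Bf^2-Df_x-g)_x=n$ for $t\ge t_1\ge1$. Suppose $D\ge c$ and $\|f\|_{L^\infty}+\|(A_x,B_x)\|_{L^1}\le C$. Then
\[
\|f(t)\|_{L^1}\le\|f(t_1)\|_{L^1}+C+\int_{t_1}^t\big(\|n\|_{L^1}+Cs^{9/8}\|g\|^2\big)ds .
\]
\end{Lem}

\begin{proof}
Let $\Phi=\sqrt{f^2+\iota^2}-\iota$ with $\iota=t^{-9/8}$, and multiply by $\Phi'$. We have $0\le\Phi''\le1/\iota$, $|f\Phi'-\Phi|\le\iota$ and $|\int_0^f\xi^2\Phi''(\xi)d\xi|\le\iota|f|$. Therefore
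\[
\frac d{dt}\int\Phi\le C\iota+Ct|\iota'|+C\iota^{-1}\|g\|^2+\|n\|_{L^1}.
\]
Finally $\Phi\le|f|\le\Phi+\iota$.
\end{proof}

\begin{Lem}\label{heat}
Let $a=k/V$, and let $\mathbb S(t,s)$ be the solution operator of $f_t=(af)_{xx}$. It increases neither $\|f\|_{L^1}$ nor the $L^2$ norm of a primitive of $f$, and
\[
\|\mathbb S(t,s)(n+g_x)\|_{L^\infty}\le C(t-s)^{-1/2}\|n\|_{L^1}+C(t-s)^{-3/4}\|g\| .
\]
\end{Lem}

\begin{proof}
The equation is conservative, and a primitive solves $W_t=(aW_x)_x$. This gives the first two claims. Let $e_0=\int af^2$ and $e_1=\|(af)_x\|^2$. As $|a_t|\le C/t$, we have $e_0'+2e_1\le Ce_0/t$ and $e_1'\le Ce_0/t^2$. Moreover,
\[
e_0^3\le C\|f\|_{L^1}^4e_1,\qquad e_0^2\le\|W\|^2e_1,\qquad \|f\|_{L^\infty}^4\le Ce_0e_1 .
\]
Let $\Delta$ be the length of $[\max(s,t/2),t]$. On the second half of this interval we obtain $e_0\le C\Delta^{-1/2}\|n\|_{L^1}^2$ for the datum $n$, and $e_0\le C\Delta^{-1}\|g\|^2$ for the datum $g_x$. Then $e_1(t)$ satisfies the same bounds with an extra factor $\Delta^{-1}$.
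\end{proof}

\section{Proof of Theorem \ref{main}}

Let $w=(\phi,\psi,\zeta)=(\ln(v/\bar v),u-\bar u,\ln(\theta/\bar\theta))$. Let $R_1,R_2,R_3$ be the residuals of $\bar\bu$ in the equations for $v$, $u$ and $c_v\theta$. Then
\begin{equation}\label{pert}
\begin{cases}
\phi_t-\psi_x/v=F_1,\\
\psi_t+p(\zeta-\phi)_x-(\psi_x/v)_x=F_2,\\
c_v\zeta_t+\psi_x/v-\frac\kappa\theta(p\zeta_x)_x=F_3,
\end{cases}
\end{equation}
where, with $F_0=\bar u_x(1/v-1/\bar v)$,
\begin{gather*}
F_1=F_0-R_1/\bar v,\qquad F_2=F_{0x}-(p/\bar p-1)\bar p_x-R_2,\\
F_3=-F_0+\frac\kappa\theta\Big(\frac{p\bar\theta_x}{\bar\theta}\Big)_x-\frac\kappa{\bar\theta}\Big(\frac{\bar p\bar\theta_x}{\bar\theta}\Big)_x+\frac{u_x^2}{v\theta}-\frac{\bar u_x^2}{\bar v\bar\theta}-\frac{R_3}{\bar\theta}.
\end{gather*}
Local existence and uniqueness in $H^2$ follow from the standard iteration, and the solution continues as long as $\|w\|_2$ stays bounded.

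Put $t_1=t_0+\ln^2t_0$ if $t_0\ge\tau$, and $t_1=2\tau$ otherwise. For large $\tau$ we have $e^{-\alpha(t-t_0)}\le t^{-10}$ when $t\ge t_1$. Until Proposition \ref{apriori} is proved, $c$ and $C$ do not depend on $\tau$, $t_0$ or the time of existence. Let $\epsilon>0$ be a sufficiently small absolute constant. The functionals
\[
\cE_0\simeq\|w\|^2+\|\phi_x\|^2,\qquad \cE_1\simeq\|w_x\|_1^2
\]
are constructed in Lemma \ref{energy}.

\begin{Prop}[A priori estimate]\label{apriori}
Let $\tau$ be large, and let $\delta_0,\delta_1$ be small depending on $\tau$. Suppose that on $[t_1,T^*]$
\begin{equation}\label{boot}
\cE_0\le t^{-1/2+2\epsilon},\qquad\cE_1\le t^{-3/2+8\epsilon}.
\end{equation}
Then $\cE_0\le Ct^{-1/2}\ln^2t$ and $\cE_1\le Ct^{-3/2+22\epsilon/3}$ on this interval.
\end{Prop}

We prove the proposition through a series of lemmas.

\begin{Lem}\label{energy}
For any background which satisfies \eqref{bg} and takes values in a fixed compact subset of $\mathcal O$, and as long as $\|w\|_2\le1$,
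\begin{align}
\cE_0'+c\|w_x\|^2&\le C\big(d\|w\|^2+\cR\|w\|+\cR^2\big),\label{E0}\\
\cE_1'+c\|w_{xx}\|^2&\le C\big(d\|w_x\|^2+d^2\|w\|^2+\|w_x\|^{10/3}+\cR^2\big).\label{E1}
\end{align}
\end{Lem}

\begin{proof}
Let $\eta=\frac12\psi^2+\bar\theta(e^\phi-1-\phi)+c_v\bar\theta(e^\zeta-1-\zeta)$. Multiply the equations for $v-\bar v$, $u-\bar u$, $c_v(\theta-\bar\theta)$ by $\bar\theta(1/\bar v-1/v)$, $\psi$, $1-\bar\theta/\theta$. The pressure terms containing $\psi_x$ cancel, and we get the usual inequality
\begin{equation}\label{entropy}
\eta_t+\mathcal J_x+c(\psi_x^2+\zeta_x^2)\le Cd|w|^2+C|w|\sum|R_i|,\qquad|\mathcal J|\le C|w|\,|(w,\psi_x,\zeta_x)| .
\end{equation}
Next, $(\phi_x-\psi)_t=(p-\bar p)_x+R_2-(R_1/\bar v)_x$, and for $i=0,1$
\begin{equation}\label{cross}
\frac d{dt}\int\Big(\frac12|\partial_x^i\phi_x|^2-\partial_x^i\phi_x\,\partial_x^i\psi\Big)=\int\partial_x^i\phi_x\,\partial_x^i(\phi_x-\psi)_t+\int\partial_x^i\phi_t\,\partial_x^i\psi_x .
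\end{equation}
Since $(p-\bar p)_x=p(\zeta-\phi)_x+(p/\bar p-1)\bar p_x$, adding a small multiple of the case $i=0$ to the integral of \eqref{entropy} proves \eqref{E0}.

Let $\cS=d\|w_x\|^2+d^2\|w\|^2+\|w_x\|_{L^3}^3+\cR^2$. Then $\|F_i\|^2+\|F_{1x}\|^2\le C\cS$ and $\|F_{ix}\|^2\le C\cS+C\|w_{xx}\|^2$. Differentiate \eqref{pert} and multiply by $(p\phi_x,\psi_x/v,p\zeta_x)$. The first-order terms add up to $\big(p(\zeta-\phi)_x\psi_x/v\big)_x$, so no term of size $|\bar\bu_x||w_x|^2$ arises from them. Using $|v_t|+|p_t|\le C(d+|w_x|+|w_{xx}|)$, we get
\[
\frac d{dt}\int\Big(p\phi_x^2+\frac{\psi_x^2}v+c_vp\zeta_x^2\Big)+c\|(\psi,\zeta)_{xx}\|^2\le C\cS+C\cS^{1/2}\|w_{xx}\| .
\]
For $i=1$, the right side of \eqref{cross} is at most $-c\|\phi_{xx}\|^2+C\|(\psi,\zeta)_{xx}\|^2+C\cS$. Multiplying the differentiated parabolic equations by $-\psi_{xxx}$ and $-\zeta_{xxx}$ gives $\frac d{dt}\|(\psi,\zeta)_{xx}\|^2\le C\|w_{xx}\|^2+C\cS$. Add the three inequalities with successively smaller coefficients, and use $\|w_x\|_{L^3}^3\le C\|w_x\|^{5/2}\|w_{xx}\|^{1/2}$. This proves \eqref{E1}.
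\end{proof}

\begin{Lem}\label{layer}
The solution exists on $[t_0,t_1]$ and satisfies $\|w\|_2\le Ct_1^{-1/4}$ there. At $t=t_1$,
\begin{equation}\label{init}
|w|\le C|\tu_x|+w',\qquad\|w'\|+\|w_x\|_1\le Ct_1^{-3/4}\ln^2t_1 .
\end{equation}
\end{Lem}

\begin{proof}
While $\cE=\cE_0+\cE_1$ is small, Lemma \ref{energy} gives
\begin{equation}\label{gron}
\cE'\le C(d\,\cE+\cR\cE^{1/2}+\cR^2).
\end{equation}
If $t_0<\tau$, we are in case (b) and $\cR\le C_\tau\delta$. Then $\cE^{1/2}\le C_\tau(\delta_0+\delta_1)$ on $[t_0,2\tau]$, which is enough.

Let $t_0\ge\tau$. By the chain rule,
\begin{gather*}
\cN[\bar\bu]=Y_m\big(\tu_t+\mathbf F'(\tu)\tu_x\big)+S\tu_x+O(|\tu_x|^2+|\tu_{xx}|),\\
S=\mathbf F'(Y)Y_m-Y_m\mathbf F'(m)-(\mathbf B(Y)Y_x)_m-(\mathbf B(Y)Y_m)_x .
\end{gather*}
The columns of $S$ belong to $\mathbb Y$, because the first row of $\mathbf B$ vanishes. Solve $\cN'[Y]X=-S$, $X|_{s=0}=0$ by Lemma \ref{per}, and put $\bu^\sharp=\bar\bu+X(x,t-t_0;\tu)\tu_x$. This background satisfies \eqref{bg}. Each term of its residual contains $\tu_t+\mathbf F'(\tu)\tu_x$ or at least two derivatives falling on factors $\tu$. So the residual has norm at most $Ct_0^{-3/4}$. Since $\int_{t_0}^{t_1}d\le C$, inequality \eqref{gron} for this background gives $\|\bu-\bu^\sharp\|_2\le Ct_0^{-3/4}\ln^2t_0$. Finally $\|X\tu_x\|_2\le Ct_0^{-1/4}$, and $X=X_\infty(\tu)+O(t_1^{-10})$ in $W^{2,\infty}$ at $t=t_1$.
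\end{proof}

From now on assume \eqref{boot}. We write $t^{\sigma+}$ for $Ct^{\sigma+N\epsilon}$, where $N$ is an absolute constant. For $f(t)\ge0$ we write
\[
f\prec t^\sigma\quad\text{if}\quad\int_{[T,2T]\cap[t_1,T^*]}f\,dt\le T^{(\sigma+1)+}\quad\text{for all }T\ge t_1 .
\]
For the finitely many exponents $\sigma<-1$ that occur below, this implies $\int_{t_1}^{T^*}f\le C$.

Multiplying \eqref{E0} by $t$ gives $\int_{t_1}^ts\|w_x\|^2ds\le Ct^{1/2+2\epsilon}$. Multiplying \eqref{E1} by $t^2$ and using $\|w_x\|^{4/3}\le Ct^{-1+16\epsilon/3}$, we get
\begin{equation}\label{close1}
t^2\cE_1+\int_{t_1}^ts^2\|w_{xx}\|^2ds\le Ct^{1/2+22\epsilon/3}.
\end{equation}
This is the second claim of the proposition. It also gives
\begin{equation}\label{sizes}
\begin{gathered}
\|w\|\le t^{-1/4+},\qquad\|w\|_{L^\infty}\le t^{-1/2+},\qquad\|w_x\|_1\le t^{-3/4+},\\
\|w_{xx}\|^2\prec t^{-5/2},\qquad\|w_x\|_{L^\infty}^2\prec t^{-2}.
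\end{gathered}
\end{equation}

Fix a large $c_2$. In $|x|\ge c_2t$ the residuals are $O(e^{-c|x|})$, and $d$ in \eqref{entropy} can be replaced by $e^{-\alpha(t-t_0)}+e^{-ct}$. Multiply \eqref{entropy} by $(|x|-c_2t)_+^2$. The time derivative of the weight absorbs the convective flux, and the viscous flux costs $C\|w\|^2$. Integrating from $t_0$ gives $\int(|x|-c_2t)_+^2\eta\le t^{1/2+}$. Hence
\begin{equation}\label{far}
\|w\|_{L^2(|x|\ge2c_2t)}+\|w\|_{L^\infty(|x|\ge2c_2t)}\le t^{-3/4+}.
\end{equation}

We now work in the cone $|x|\le3c_2t$. There the oscillation $\bar\bu-\tu$ is $O(t^{-10})$ with two derivatives, so $\tw=(p-P,u-U,h-H)$ also satisfies \eqref{sizes} and \eqref{far}. Put $\ell=\ln h$ and
\[
\Lambda=\lambda(P,H),\qquad b=\frac{\gamma+1}{4V},\qquad D=\frac\nu V,\qquad\sigma_\pm=\pm\frac{2b}\Lambda P_{\pm x}\ge0 .
\]
Then $\Lambda_x=\sigma_+-\sigma_--\frac12\Lambda L_x$. With $\upsilon=u-k\ell_x-U^r$ and $\pi=\int_P^pdp'/\lambda(p',h)$, define
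\begin{equation}\label{variables}
\begin{aligned}
r_\pm&=\upsilon\pm\Big(\pi-\frac{(1-\nu)u_x}{V\Lambda}\Big),&\qquad y&=h-H+k\beta P^{-\beta}u_x,\\
r_\pm^0&=u-U\pm\pi,& y^0&=h-H .
\end{aligned}
\end{equation}
Multiply these functions by a smooth cutoff $\chi(x/t)$, equal to $1$ for $|x|\le2c_2t$ and supported in the cone, and keep their names. Write $r=(r_+,r_-)$, $z=(r,y)$ and $z^0=(r^0,y^0)$. Then $|z^0|\simeq\chi|\tw|$, the function $z^0$ satisfies \eqref{sizes}, and
\begin{equation}\label{zz}
\begin{gathered}
\|z\|\le t^{-1/4+},\qquad\|z_x\|+\|z-z^0\|_{L^\infty}\le t^{-3/4+},\\
\|z-z^0\|_{L^1}\le C,\qquad\|(z-z^0)_x\|^2\prec t^{-5/2}.
\end{gathered}
\end{equation}
Call a function \emph{negligible} if it equals $g_x+n$, with $g,n$ supported in the cone and
\begin{equation}\label{negl}
\|g\|^2\prec t^{-5/2},\qquad\|n\|\prec t^{-7/4}.
\end{equation}
We write $\equiv$ for equality up to such a function.

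\begin{Lem}\label{diag}
We have
\begin{align}
r_{\pm t}\pm\Lambda r_{\pm x}+br_\pm r_{\pm x}&+\sigma_\pm(r_\pm-r_\mp)-(Dr_{\pm x})_x\nonumber\\
&\equiv\tfrac14\Lambda L_x(r_+-r_-)+e_\pm+Q_\pm+O(\cI),\label{req}\\
y_t-(ay)_{xx}&\equiv t^{-2}f_0(x/t)+O\big(\rho|r_x|+t^{-1/2}\rho|r|\big).\label{yeq}
\end{align}
Here $Q_\pm$ is a linear combination of $r_\mp r_{\pm x}$, $yr_{\pm x}$, $r_+y_x$ and $r_-y_x$, whose coefficients are smooth functions of $(P,H)$. Further, in the cone,
\[
e_\pm=\mp\frac2\Lambda\big(P_{\pm t}\pm\Lambda P_{\pm x}-DP_{\pm xx}\big),\qquad
\cI=\frac{1+|xy|}{t^2}+\rho\Big(|r_x|+\frac{|r|}{t^{1/4}}+\frac1t\Big).
\]
The function $f_0$ is bounded, is supported in the fans, and satisfies $\int f_0=2\fm(p^o)^{-\beta}$. Finally, up to errors whose $L^1$ norms are $\prec t^{-3/2}$,
\begin{equation}\label{squares}
\partial_t(r_\pm^0)^2\pm\partial_x\big(\Lambda(r_\pm^0)^2\big)=O(\rho|r^0|^2),\qquad\partial_t(y^0)^2=0 .
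\end{equation}
\end{Lem}

\begin{proof}
By \eqref{sizes} and Lemma \ref{prof}, any function bounded by a multiple of
\[
|\tw_{xx}|+(|\tw|+t^{-1/2})(|\tw_x|+t^{-1/2}|\tw|)+|P_{xx}|+\rho/t+t^{-2}
\]
is an admissible $g$ in \eqref{negl}. Examples are $p_{xx}$, $(u_x/v)_x$, $(\ell-L)_{xx}$ and, by \eqref{heq} below, $(\ell-L)_t$. The product of an admissible $g$ with a function bounded by $t^{-1/2+}$ is an admissible $n$. So are $|\tw_x|^2$ and $(|\tw_x|+|\tw|^2+t^{-1})|z_x|$. In particular, negligible terms remain so after multiplication by smooth functions of $(p,h,P,H)$. By \eqref{far}, the terms created by $\chi$ are negligible, so we compute without it.

Since $\theta_x/v=p\ell_x+\beta p_x$, system \eqref{NS} is equivalent to
\begin{align}
h_t&=kp^{1/\gamma}\ell_{xx}+p^{-\beta}\big(kp_x\ell_x+k\beta p_{xx}+\beta u_x^2/v\big),\label{heq}\\
p_t+\lambda^2(u-k\ell_x)_x&=v^{-1}\big((2\nu-1)p_{xx}+\gamma kp_x\ell_x+(\gamma-1)u_x^2/v\big)=:M,\nonumber\\
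(u-k\ell_x)_t+p_x&=(u_x/v)_x-k\ell_{tx}.\nonumber
\end{align}
With $\lambda=\lambda(p,h)$ and $\lambda'=\lambda(P,h)$, this gives the exact identities
\begin{equation}\label{exact}
\begin{aligned}
\upsilon_t+\lambda\pi_x&=(u_x/v)_x-k\ell_{tx}-(U^r_t+P_x)-(\lambda/\lambda'-1)P_x+\tfrac12\lambda\ell_x\pi,\\
\pi_t+\lambda\upsilon_x&=M/\lambda-(P_t/\lambda'+\lambda'U^r_x)-(\lambda-\lambda')U_x^r+\tfrac12\ell_t\pi .
\end{aligned}
\end{equation}
Write $\approx$ for equality up to negligible terms and $O(\cI)$. The terms $\ell_{tx}$, $\ell_t\pi$, $p_x\ell_x$ and $u_x^2$ are $\approx0$. Replacing $\lambda'$ by $\Lambda$ in $P_t/\lambda'+\lambda'U^r_x$ costs $O(|xy^0|/t^2)\approx0$. Moreover,
\begin{gather*}
\Big(\frac{u_x}v\Big)_x\approx\lambda\Big(\frac{u_x}{V\Lambda}\Big)_x\approx\Big(\frac{\upsilon_x}V\Big)_x+\frac{U^r_{xx}}V,\\
\frac{p_{xx}}{v\lambda}\approx-\Big(\frac{u_x}{V\Lambda}\Big)_t\approx\Big(\frac{(r_+-r_-)_x}{2V}\Big)_x+\frac{P_{xx}}{V\Lambda}.
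\end{gather*}
So the correction in \eqref{variables} changes the two viscosities $1$ and $2\nu-1$ into $1-(1-\nu)$ and $2\nu-1+(1-\nu)$. Both equal $\nu$. Add and subtract the equations \eqref{exact}, and insert
\[
\lambda-\lambda'=2b\pi+O(|\tw|^2),\qquad\lambda=\Lambda+b(r_+-r_-)-\frac{\Lambda y}{2H}+O(|\tw|^2+|u_x|).
\]
Up to exponentially small terms, $\partial U_\pm=\pm\partial P_\pm/\Lambda$ for $\partial=\partial_t,\partial_x$. Thus the terms with $\lambda-\lambda'$ give $\sigma_\pm(r_\pm-r_\mp)$, and the pure profile terms give $e_\pm+O(t^{-2})$. Also $\frac12\lambda\ell_x\pi\approx\frac14\Lambda(L_x+y_x/H)(r_+-r_-)$. This proves \eqref{req}.

Subtract $H_t=k(p^o)^{1/\gamma}L_{xx}$ from \eqref{heq}. We have $kp^{1/\gamma}(\ell-L)_{xx}\equiv(ay)_{xx}$. The terms $(p^{1/\gamma}-(p^o)^{1/\gamma})L_{xx}$ and $p_x\ell_x\equiv(p-P)_xL_x$ give the $O$-term of \eqref{yeq}. Further,
\[
(k\beta P^{-\beta}u_x)_t\equiv-k\beta p^{-\beta}p_{xx}+(2\nu-1)\beta P^{-\beta}(U_x^r)^2/V .
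\]
So $p_{xx}$ cancels, and the source is $2\nu\beta P^{-\beta}(U^r_x)^2/V$. Replacing the smooth fans by the inviscid ones changes it by $O(t^{-2}\mathbf 1_\Sigma+t^{-5/2})$, which is negligible. In an inviscid fan $u_x=\frac{2v}{(\gamma+1)t}$, so there
\[
f_0=\frac{8\nu\beta h_\pm}{(\gamma+1)^2p^r_\pm},\qquad\int_{\rm fan}\frac{d\xi}{p^r_\pm(\xi)}=\frac{(\gamma+1)\sqrt\gamma}{\gamma-1}\Big(\frac1{\sqrt{\theta^o_\pm}}-\frac1{\sqrt{\theta_\pm}}\Big).
\]
The integral uses $p^r_\pm\propto|\xi|^{2\gamma/(\gamma+1)}$ and $\lambda/p=\sqrt{\gamma/\theta}$. This gives the value of $\int f_0$.

Finally, \eqref{heq} and \eqref{exact} show that $r^0_{\pm t}\pm\Lambda r^0_{\pm x}=O(\rho|r^0|)$ and $y^0_t=0$, up to errors whose $L^2$ norms are $\prec t^{-5/4}$. This implies \eqref{squares}.
\end{proof}

Let $4c_1$ be a positive lower bound for $\Lambda$, and put
\[
\hat t=t-t_1+\sqrt{t_1}\ln t_1,\qquad\Omega_c=\{|x|\le c_1\hat t/2\}.
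\]
Then $c\sqrt t\ln t\le\hat t\le t$, and $\rho\le t^{-10}$ outside $\Omega_c$. By \eqref{init},
\begin{equation}\label{zinit}
\|z\|_{L^1}\le C,\qquad\|xz\|^2\le Ct_1,\qquad\int(\hat t+|x|)|z|^2\le C\ln t_1\qquad\text{at }t=t_1 .
\end{equation}
The key lemma shows that each component is small away from its own wave. Define
\[
\cG=\sum_\pm\int_{\pm x\le c_1\hat t/2}\big(r_\pm^2+\hat t\,r_{\pm x}^2\big)dx+\hat t\int\rho|r|^2dx .
\]

\begin{Lem}\label{sep}
On $[t_1,T^*]$,
\begin{gather}
\|xy\|^2+\int_{t_1}^t\|xy_x\|^2ds\le Ct,\label{ysep}\\
\hat t\sum_\pm\int_{\pm x\le c_1\hat t/2}r_\pm^2\,dx+\int_{t_1}^t\cG\,ds\le C\ln t,\label{rsep}\\
\|Q_\pm\|_{L^1}\prec t^{-9/8}.\label{Q}
\end{gather}
\end{Lem}

\begin{proof}
Multiply \eqref{yeq} by $x^2y$. Since $|xa_x|\le C$ and $x^2\rho\le C\sqrt t$,
\[
\frac d{dt}\|xy\|^2+c\|xy_x\|^2\le C+C\|xy\|\big(t^{-1/2}+t\|n\|\big)+Ct^2\|g\|^2 .
\]
With \eqref{negl} and \eqref{zinit}, this proves \eqref{ysep}.

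\emph{The weights.} Let $G=\frac14\exp(-K\int_x^\infty\rho\,dx')$ with $K$ large. Then $G_x=K\rho G$ and $G_t=-\frac x{2t}G_x$. By \eqref{squares},
\[
\frac d{dt}\int G\big((r_+^0)^2-(r_-^0)^2\big)\ge(cK-C)\int G\rho|r^0|^2
\]
up to an error $\prec t^{-3/2}$. Hence $\int\rho|r^0|^2\prec t^{-3/2}$. Define
\[
\Xi_\pm=\mp t^{2/5}\int_{-\infty}^x\big((r^0_\mp)^2+(y^0)^2\big)dx',
\]
so that $|\Xi_\pm|\le t^{-1/10+}$ and $|\Xi_{\pm x}|\le t^{-3/5+}$. In this proof $\vartheta$ denotes any function of $t$ with $\vartheta\prec t^{-11/10}$. By \eqref{squares} and \eqref{zz},
\[
(\partial_t\pm\Lambda\partial_x)\Xi_\pm\le-ct^{2/5}(r_\mp^2+y^2)+\vartheta .
\]
Next let $\omega_\pm=\big(\hat t^{\,2}+(c_1\hat t\mp x)_+^2\big)^{1/2}-\hat t$. This function is convex in $x$ and homogeneous of degree one in $(x,\hat t)$. In the cone,
\[
(\partial_t\pm\Lambda\partial_x)\omega_\pm\le-c_1|\omega_{\pm x}|,\qquad\omega_\pm\le Ct|\omega_{\pm x}|,\qquad\omega_{\pm x}^2\le2\omega_\pm/\hat t .
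\]
For $\pm x\le c_1\hat t/2$ we have $\omega_\pm\simeq\hat t+|x|$ and $|\omega_{\pm x}|\simeq1$. On the support of $\omega_\pm$ we have $\sigma_\pm=e_\pm=0$. The full weight $W_\pm=\omega_\pm(1\mp G+\Xi_\pm)\simeq\omega_\pm$ therefore satisfies
\begin{gather*}
(\partial_t\pm\Lambda\partial_x)W_\pm\le-c\,m_\pm+\vartheta\omega_\pm,\\
m_\pm:=|\omega_{\pm x}|+\omega_\pm\big(KG\rho+t^{2/5}(r_\mp^2+y^2)\big),
\end{gather*}
with $c$ independent of $K$.

\emph{The weighted estimate.} Let $\cF=\sum_\pm\int W_\pm r_\pm^2$. Multiply \eqref{req} by $2W_\pm r_\pm$, integrate and sum. We claim that
\begin{equation}\label{Fineq}
\cF'+c\sum_\pm\int\big(m_\pm r_\pm^2+\omega_\pm r_{\pm x}^2\big)\le\vartheta(1+\cF)+C/t .
\end{equation}
We check the remaining terms one by one. Terms containing $\rho$ need only be considered in $\Omega_c$, where $\omega_\pm\simeq\hat t$.

(1) The terms with $\Lambda_x$ and $L_x$ add up to
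\[
-\sum_\pm\sigma_\mp W_\pm r_\pm^2+\tfrac12\Lambda L_x(W_--W_+)r_+r_- .
\]
The first sum has a good sign. In $\Omega_c$,
\[
|L_x||W_+-W_-|\le C\hat t\rho\big(G+\sqrt t/\hat t+t^{-1/10+}\big).
\]
So the second term is absorbed if first $K$ and then $\tau$ is large. No smallness of the contact wave is needed.

(2) Diffusion and $g$ cost, besides a small part of the dissipation, $C\int W_{\pm x}^2W_\pm^{-1}r_\pm^2+Ct\|g\|^2$. Here $W_{\pm x}^2/W_\pm\le C/\hat t+C\omega_\pm\rho^2+t^{-6/5+}\omega_\pm$ and $\|r\|^2/\hat t\prec t^{-3/2}$. The term $n$ costs $C\sqrt t\|n\|\cF^{1/2}$. All these are allowed in \eqref{Fineq}.

(3) By Young's inequality and $\omega_\pm\le Ct|\omega_{\pm x}|$, the term $\cI$ costs a small part of the left side plus
\[
Ct^{-2}(t+\|xy\|^2)+C\hat t\,t^{-2}+C\hat t\int(\rho+t^{-1/4})\rho|r|^2 .
\]
The first two terms are at most $C/t$, and the last is absorbed.

(4) For the cubic terms, let $\varkappa$ be a smooth function of $(P,H)$. The terms $\varkappa W_\pm r_\pm r_\mp r_{\pm x}$ and $\varkappa W_\pm r_\pm yr_{\pm x}$ are absorbed, since $\omega_\pm(r_\mp^2+y^2)\le t^{-2/5}m_\pm$. In $\varkappa W_\pm r_\pm^2r_{\pm x}$ and $\varkappa W_\pm r_\pm^2y_x$ we integrate by parts. This gives a term of the preceding type and terms bounded by
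\[
|(\varkappa W_\pm)_x||z|r_\pm^2\le\big(t^{-1/2+}m_\pm+t^{-11/10+}\omega_\pm\big)r_\pm^2 .
\]
There remains $\varkappa W_\pm r_+r_-y_x$. Split it by a cutoff in $x/\hat t$ which is supported in $\Omega_c$ and equals $1$ for $|x|\le c_1\hat t/4$. In the outer part $\omega_\pm\le C|x|$, and Young's inequality leaves
\[
Ct^{-2/5}\int|x|y_x^2\le Ct^{-2/5}\|xy_x\|\|y_x\|\prec t^{-23/20}.
\]
In the inner part we integrate by parts and obtain the bound
\[
C\int_{\Omega_c}\hat t|y||r||r_x|+|y||r|^2\big(1+\hat t\rho+\hat t|\Xi_{\pm x}|\big).
\]
Both families have good terms in $\Omega_c$, so this is handled like the previous cubic terms.

This proves \eqref{Fineq}. Gronwall's inequality and \eqref{zinit} give \eqref{rsep}.

\emph{The interaction terms.} In $r_\mp r_{\pm x}$, one factor is controlled by $\cG$ on each half-line. In the products containing $y$, we use $\cG$ inside $\Omega_c$ and \eqref{ysep} outside, where
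\[
\|y\|_{L^2(\R\setminus\Omega_c)}\le C\sqrt t/\hat t,\qquad\|y_x\|^2_{L^2(\R\setminus\Omega_c)}\le C\|y_x\|\|xy_x\|/\hat t .
\]
Thus
\[
\|Q_\pm\|_{L^1}\le t^{-1/4+}\big(\hat t^{-1/2}\cG^{1/2}+\hat t^{-1}\big)+t^{-5/8+}\,\hat t^{-1/2}\|xy_x\|^{1/2},
\]
and H\"older's inequality in time gives \eqref{Q}.
\end{proof}

\begin{Lem}\label{logmass}
$\|z(t)\|_{L^1}\le C\ln t$ on $[t_1,T^*]$.
\end{Lem}

\begin{proof}
Using the formula for $\Lambda_x$, write \eqref{req} as
\[
r_{\pm t}+\big(\pm\Lambda r_\pm+\tfrac b2r_\pm^2-Dr_{\pm x}\big)_x\equiv e_\pm+Q_\pm+O\big(\cI+\rho|r|+\sigma_+|r_-|+\sigma_-|r_+|\big).
\]
By Lemma \ref{prof} and \eqref{ysep}, the displayed right side has $L^1$ norm at most
\[
C/t+\|Q_\pm\|_{L^1}+C\hat t^{-1/2}\cG^{1/2}.
\]
The same bound holds for the right side of \eqref{yeq}. By Lemma \ref{sep} and the Cauchy--Schwarz inequality, its time integral is at most $C\ln t$. For negligible terms, $\|n\|_{L^1}\prec t^{-5/4}$ and $t^{9/8}\|g\|^2\prec t^{-11/8}$. Apply Lemma \ref{L1} to $r_\pm$, and to $y$ with $(A,B,D)=(-a_x,0,a)$.
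\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By Lemma \ref{logmass} and \eqref{zz}, $\|\chi w\|_{L^1}\le C\ln t$. Nash's inequality for $\chi w$, together with \eqref{sizes} and \eqref{far}, gives
\[
\cE_0\le C(\ln t)^{4/3}\|w_x\|^{2/3}+t^{-5/6+}.
\]
Whenever $\cE_0\ge t^{-1/2}$, it follows from \eqref{E0} that
\[
\cE_0'\le-c\,\cE_0^3/\ln^4t+C\cE_0/t .
\]
A large multiple of $t^{-1/2}\ln^2t$ is a supersolution, and it dominates $\cE_0$ at $t_1$. With \eqref{close1}, this proves the proposition.
\end{proof}

For large $\tau$, Lemma \ref{layer} gives \eqref{boot} strictly at $t_1$, and Proposition \ref{apriori} strictly improves it. So the solution is global, and all the estimates above hold with $T^*=\infty$. It remains to prove \eqref{expansion}. From now on constants may depend on $t_1$. We take $T\ge4t_1$, $l=T^{9/20}$ and $J=J_l$. For $t\ge2t_1$ we have $\hat t\ge t/2$ and $\cG\prec t^{-1}$. Also
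\begin{equation}\label{moll}
\|(z-Jz)(T)\|_{L^\infty}\le l^{1/2}\|z_x\|\le CT^{-1/2}.
\end{equation}

\begin{Lem}\label{acoustic}
$\|r(T)\|_{L^\infty}\le C\sqrt{\ln T/T}$.
\end{Lem}

\begin{proof}
By reflection it suffices to treat $r_+$. For $x\le c_1t/4$, interpolation between \eqref{rsep} and \eqref{zz} gives $|r_+|\le t^{-5/8+}$. Let $f$ be $r_+$ times a smooth cutoff in $x/t$ which vanishes for $x\le c_1t/8$ and equals $1$ for $x\ge c_1t/4$. Put $\varrho=f+2U_+$ and $A=\Lambda+bf$. Up to exponentially small terms, $2bU_{+x}=\sigma_+$. So \eqref{req} and Lemmas \ref{prof} and \ref{sep} give
\begin{gather*}
\varrho_t+A\varrho_x=(Df_x)_x+e+g_x+n+Q,\\
|e_x|\le Ct^{-2},\qquad\|g\|\prec t^{-5/4},\qquad\|n\|\prec t^{-3/2},\qquad\|Q\|_{L^1}\prec t^{-9/8}.
\end{gather*}
Here $n$ includes $\sigma_+r_-$, $O(\cI)$ and the linear cutoff terms, and $Q$ includes the quadratic cutoff terms. For $x\ge c_1t/16$ we have $|(\Lambda,b,D)_x|\le C/t$.

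Apply $\partial_xJ$ on $[T/2,T]$ and put $Z=J\varrho_x$. The last three terms contribute at most
\[
C\big(l^{-5/2}\|g\|+l^{-3/2}\|n\|+l^{-2}\|Q\|_{L^1}\big)\prec t^{-2-1/40}.
\]
The diffusion term equals $DZ_{xx}+O(T^{-2})$. Indeed, $U_{+xxx}=O(T^{-2})$, and the commutator is at most $Cl^{-3/2}T^{-1}\|f_x\|$. For the convection term we use
\[
\partial_x\big[J(A\varrho_x)-(JA)Z\big](x)=\int j_l'(x-x')\big(A(x')-JA(x)\big)\big(\varrho_x(x')-Z(x)\big)dx' .
\]
Splitting $r=r^0+(r-r^0)$ and using \eqref{zz}, we bound this by
\[
C\big(T^{-1}+\|r^0_x\|_{L^\infty}\big)\,l^{1/2}\big(\|r^0_{xx}\|+\|(r-r^0)_x\|+T^{-5/4}\big)\prec t^{-2-1/40}.
\]
Finally $(JA)_x=bZ+O(1/T)$. Hence $Z^*=\max_xZ\ge0$ satisfies
\[
(Z^*)'\le-c(Z^*)^2+\vartheta_1(t),\qquad \vartheta_1\ge0,\quad\int_{T/2}^T\vartheta_1\,dt\le C/T .
\]
Comparison with $\frac1{c(t-T/2)}+\int_{T/2}^t\vartheta_1$ gives $Z^*(T)\le C/T$. Since $U_{+x}\ge0$, we get $(Jf)_x\le C/T$. This one-sided bound implies
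\[
\|Jf\|_{L^\infty}^2\le CT^{-1}\|Jf\|_{L^1}\le CT^{-1}\ln T .
\]
Estimate \eqref{moll} also holds for $f$, which completes the proof.
\end{proof}

\begin{Lem}\label{thermal}
$\|y(T)-\fm(p^o)^{-\beta}\ln T\,\Gamma(T)\|_{L^\infty}\le CT^{-1/2}$.
\end{Lem}

\begin{proof}
Let $F(\xi)=\int_\xi^\infty f_0$ for $\xi>0$ and $F(\xi)=\int_{-\infty}^\xi f_0$ for $\xi<0$. Then $\partial_t(F(x/t)/|x|)=t^{-2}f_0(x/t)$. Let $\chi_1$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. With $M_0=\int f_0=2\fm(p^o)^{-\beta}$, put
\[
y^*=\frac{M_0}2\ln t\;\Gamma+y^{**},\qquad y^{**}=\chi_1(x/\sqrt t)\frac{F(x/t)}{|x|}=O(t^{-1/2}).
\]
On the support of $\chi_1'(x/\sqrt t)$, the factor $F(x/t)$ takes two constant values whose sum is $M_0$. Therefore
\[
\frac{M_0}{2t}\Gamma+\frac{F(x/t)}{|x|}\,\partial_t\chi_1(x/\sqrt t)
\]
has integral zero. It is $O(t^{-3/2}e^{-cx^2/t})$, so its primitive is $O(t^{-3/4})$ in $L^2$. Also $|(ay^{**})_x|\le C/(t+x^2)$, and $((a-k/V^c)\Gamma)_x$ is exponentially small. Thus
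\[
y^*_t-(ay^*)_{xx}=t^{-2}f_0(x/t)+g_{0x},\qquad\|g_0\|\le Ct^{-3/4}.
\]
The $O$-term in \eqref{yeq} has $L^1$ norm at most $Ct^{-3/4}\cG^{1/2}+Ct^{-5}\prec t^{-5/4}$. Hence, for $t\ge2t_1$,
\[
(y-y^*)_t-\big(a(y-y^*)\big)_{xx}=n+(g-g_0)_x,\qquad\|n\|_{L^1}+\|g\|\prec t^{-5/4}.
\]
Use Duhamel's formula and Lemma \ref{heat}. For $n$ and $g$ at times $s\ge T/2$, use the two contraction properties and the smoothing by $J$. We obtain
\begin{align*}
\|J(y-y^*)(T)\|_{L^\infty}\le{}&CT^{-1/2}+C\int_0^T(T-s)^{-3/4}s^{-3/4}ds\\
&+C\int_{T/2}^T\big(l^{-1}\|n\|_{L^1}+l^{-3/2}\|g\|\big)ds\le CT^{-1/2}.
\end{align*}
The claim follows from \eqref{moll} and $|\Gamma-J\Gamma|\le Cl/T$.
\end{proof}

By Lemmas \ref{acoustic} and \ref{thermal}, \eqref{zz} and \eqref{far}, we have uniformly in $x\in\R$
\[
|p-P|+|u-U|\le C\sqrt{\ln t/t},\qquad h-H=\fm(p^o)^{-\beta}\ln t\;\Gamma+O(t^{-1/2})
\]
for $t\ge4t_1$. Since $\theta=hp^\beta$, $v=hp^{-1/\gamma}$, and $(P-p^o)\Gamma$ is exponentially small, \eqref{expansion} follows. The proof of Theorem \ref{main} is complete.

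\end{document}
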